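# Model selection consistency for phylogenetic trees from sequences of logarithmic length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evolutionary trees are usually inferred by maximum likelihood, by Bayesian methods or by maximum parsimony. On trees with short edges, purpose-built algorithms recover the topology on $n$ species from $O(\log n)$ sites. For maximum likelihood, such a guarantee is available when the true and the fitted edge lengths lie on a known grid. For parsimony, it has been asked whether even consistency holds on all trees at some fixed edge length. We prove a likelihood ratio bound that charges a candidate tree only for the places where it departs from the truth, adapting an idea from sparse generalized linear models. When the true edges are short and comparable, of order $f$, it follows that unrestricted maximum likelihood and the posterior distribution recover the tree from $O(f^{-1}\log(n/f))$ sites. The dependence on $n$ is optimal. When the edges are short and equal, the same holds for parsimony, which answers the consistency question. As a by-product, the two-state parsimony distance is within a constant factor of the tree bisection and reconnection distance.

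## 1 Introduction

The $q$-state symmetric models, which include the Cavender–Farris–Neyman model ($q=2$) and the Jukes–Cantor model ($q=4$), are the basic models of molecular evolution; see Steel (2016). Let $T$ be an unrooted binary tree with leaves $1,\dots,n$ and edge lengths $t_e\in[0,\infty]$. An assignment $s$ of states in $\mathbb Z_q$ to its vertices has probability

$$
\frac1q\prod_{e=uv}\mu_{t_e}(s_u-s_v),\qquad \mu_t(j)=e^{-t}\,1\{j=0\}+\frac{1-e^{-t}}q. \tag{1.1}
$$

We observe the leaf states in $k$ independent draws, called sites, from a true tree $(T_0,t^0)$, and we wish to recover $T_0$. Our interest is in the case $k\asymp\log n$, where the number $2n-3$ of continuous parameters is exponential in the sample size.

For purpose-built methods, the required sequence length is well understood. Polynomial length suffices when the edge lengths are bounded above and below (Erdős et al., 1999). Logarithmic length suffices below the Kesten–Stigum threshold (Mossel, 2004; Daskalakis et al., 2011; Mihaescu et al., 2013).

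Less is known about the methods in everyday use. The bound of Steel and Székely (2002) for maximum likelihood is exponential in $n$. Roch and Sly (2017), the work closest to ours, obtained logarithmic length up to the Kesten–Stigum threshold. They assume that the true lengths lie on a fixed grid in a known interval, and they maximize over that grid. Their theorem leaves open the usual estimator, which fits continuous lengths. Clancy et al. (2025) treat continuous lengths when the edges are short and comparable, but with known topology and, on balanced trees, polynomially many sites. The posterior distribution is consistent for fixed $n$ (Steel, 2013).

Parsimony can be inconsistent (Felsenstein, 1978), even with equal edge lengths (Kim, 1996). The sufficient condition of Steel (2001) involves the total length of the tree, so the edge length it permits shrinks as $n$ grows. It has been asked whether some fixed common edge length makes parsimony consistent on every binary tree; see Steel (2016). To our knowledge, this question has remained open.

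The goal of this paper is to give logarithmic bounds for all three methods on trees with short edges. Our starting point is the work of Lee, Chae and Martin (2024) on sparse generalized linear models. They compare the fit of a wrong model with a point of the true model that retains the shared part of that fit. The resulting bound, recalled in (4.1), involves only the variables on which the models disagree. They also bound a data-dependent density by a fixed one, at a cost exponential in the model size, so that fractional moments can be computed. We use both devices. Their quadratic expansion of the log-likelihood needs the dimension to be far smaller than the sample size, so we replace it by an exact factorization across a few hidden vertices.

Section 2 sets out the notation and assumptions, and Section 3 defines the procedures. Section 4 presents the likelihood ratio bound. The consistency theorems are in Section 5, followed by a combinatorial application in Section 6. Section 7 discusses the limits of the results. The longer proofs are in the Appendix.

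## 2 Setup

### 2.1 Notation

Throughout, $n\ge4$ and $q\ge2$. Internal vertices have degree three. The true states at one site are $\sigma=(\sigma_v)$, and $\chi$ is their restriction to the leaves. The data are $\chi_1,\dots,\chi_k$. We write $P_{T,t}$ for the law (1.1) and its marginals, and

$$
L(T,t)=\sum_{i=1}^k\log P_{T,t}(\chi_i).
$$

The affinity of two laws is $\operatorname{Aff}(P,Q)=\sum_x\sqrt{P(x)Q(x)}$. Marginalization cannot decrease it. Unless stated otherwise, positive constants $c,C$ depend only on $q$ and the number $\Gamma$ below, and they may change from line to line.

### 2.2 The true tree

Fix any $\Gamma\ge1$. We use the following assumptions.

**(A1)** Every true length lies in $[f,\Gamma f]$, where $0<f\le f_0$ and $f_0=f_0(\Gamma,q)$ is a small enough constant.

**(A2)** $k\ge C_*f^{-1}\log(n/f)$ for a large enough constant $C_*$.

The constant $f_0$ does not depend on $n$ or on the shape of $T_0$. In particular, a single site may carry order $n$ mutations. None of the procedures is told $f$ or $\Gamma$. The target set is

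$$
\Theta_0=\bigl\{(T_0,t):\ \max_e|t_e-t^0_e|\le f/2\bigr\}.
$$

## 3 Estimators and posterior distribution

### 3.1 The estimators

A *maximum likelihood estimator* is any maximizer of $L(T,t)$ over all binary trees $T$ and all $t\in[0,\infty]^{2n-3}$. One exists by compactness.

The *parsimony score* $\ell_T(\chi)$ is the least number of edges with unequal end states, over all extensions of $\chi$ to the vertices of $T$. A *maximum parsimony tree* is a binary tree minimizing $\sum_i\ell_T(\chi_i)$.

### 3.2 The posterior

**(A3)** The prior on the topology is uniform. Given the topology, the lengths are independent, with a common density that is at least $a>0$ on $[0,1]$.

This includes the customary exponential prior. For $\alpha\in(0,1]$, let $\Pi^k_\alpha$ have density proportional to $e^{\alpha L(T,t)}$ with respect to the prior. The ordinary posterior is $\alpha=1$.

## 4 Likelihood ratio bound

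For a regression with $p$ covariates, $k$ observations, true support $S_0$ and smallest signal $\beta$, Lee et al. (2024) obtain a bound of the form

$$
\max L_S-\max L_{S_0}\le C\,|S\setminus S_0|\log p-c\,|S_0\setminus S|\,k\beta^2. \tag{4.1}
$$

The shared variables do not appear on the right. The following is the analogue for trees.

**Theorem 4.1 (Local likelihood ratio bound).** *Suppose that (A1) and (A2) hold. With probability at least $1-e^{-cfk}$, the following holds for all $(T,t)\notin\Theta_0$. There are an integer $D\ge1$ and a forest $H$, obtained from each of $T$ and $T_0$ by deleting $D$ edges, such that*

$$
L(T,t)-L(T_0,t')\le-cfkD,
$$

*where $t'=t$ on $H$ and $t'=t^0$ on the other edges of $T_0$.*

*Proof.* See Appendix D. ∎

Roch and Sly (2017) compare each candidate with the true parameter itself. With continuous lengths, a union bound for that comparison pays for all $2n-3$ coordinates, while a single wrong edge loses only order $k$ in log-likelihood. In Theorem 4.1 the fitted lengths on $H$ appear on both sides, and the union bound costs only $CD\log(n/f)$.

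The proof has three steps.

1. We find $H$ and a set $V$ of $O(D)$ vertices that separates $H$ from the deleted edges. If the states on $V$ were observed, the contribution of $H$ would cancel from the likelihood ratio.
2. The ratio that remains has square-root moment at most $e^{-cfD}$ per site.
3. Passing from the real likelihood to the one with $V$ observed costs a factor that does not depend on the fitted lengths. Its square-root moment is at most $e^{Cf^{3/2}D}$.

For small $f$, the gain in the second step exceeds the loss in the third.

Roch and Sly were the first to bound the overlap of two tree laws by an exponential in a combinatorial distance, using many local tests. Our second step follows that plan, with a different construction that allows arbitrary candidate lengths and gives an exponent linear in $f$. It uses the common-subtree reduction of Allen and Steel (2001). Related packings of local conflicts appear in Jones et al. (2021) and Deen et al. (2024). The third step is a Peierls contour estimate.

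## 5 Model selection consistency

### 5.1 Maximum likelihood and the posterior

**Theorem 5.1 (Maximum likelihood).** *Suppose that (A1) and (A2) hold. With probability at least $1-e^{-cfk}$, every maximum likelihood estimator lies in $\Theta_0$. In particular, its topology is $T_0$.*

*Proof.* By Theorem 4.1, every point outside $\Theta_0$ can be strictly improved. ∎

**Theorem 5.2 (Posterior selection consistency).** *Suppose that (A1)–(A3) hold, where the constants may also depend on $a$ and $\alpha$. With probability at least $1-e^{-cfk}$,*

$$
\Pi^k_\alpha(\Theta_0)\ge1-e^{-cfk}.
$$

*Proof.* See Appendix D. ∎

Theorem 5.2 holds for each true tree satisfying (A1), with no averaging over the prior.

### 5.2 Maximum parsimony

**Theorem 5.3 (Parsimony).** *For every $q$ there is $f_0>0$ with the following property. Let $T_0$ be any binary tree whose edges all have length $f\le f_0$, and suppose that (A2) holds. With probability at least $1-e^{-cfk}$, the unique maximum parsimony tree is $T_0$.*

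*Proof.* See Appendix D. ∎

Letting $k\to\infty$ shows that parsimony is consistent on all binary trees at any common edge length below $f_0$.

### 5.3 Optimality

The following standard argument shows that (A2) has the right order whenever $f$ is at least a fixed negative power of $n$.

**Proposition 5.4.** *If $fk\le\frac12\log n$, then every estimator errs with probability at least $2/3-o(1)$ on some tree whose edges all have length $f$.*

*Proof.* Take a tree with $\lfloor n/3\rfloor$ pendant subtrees of three leaves, and resolve each of them independently and uniformly. In (1.1), an edge copies the state with probability $e^{-f}$ and otherwise redraws it uniformly. The inner edge of a given triple copies at all $k$ sites with probability $e^{-fk}\ge n^{-1/2}$. So this happens for some triple with probability $1-o(1)$. Given that it happens, the resolution of that triple is independent of the data. ∎

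## 6 An application to distances between trees

The two-state parsimony distance of Fischer and Kelk (2016) is

$$
d^2_{\rm MP}(T,T')=\max_{\chi\in\{0,1\}^n}|\ell_T(\chi)-\ell_{T'}(\chi)|.
$$

It is at most the tree bisection and reconnection distance $d_{\rm TBR}$. With an unlimited number of states, Jones et al. (2021) proved a reverse inequality up to a constant. With a bounded number of states, Deen et al. (2024) proved one up to a logarithmic factor. That factor can be removed.

**Corollary 6.1.** *There is an absolute constant $c>0$ such that $d^2_{\rm MP}(T,T')\ge c\,d_{\rm TBR}(T,T')$ for all binary trees $T,T'$ on the same leaves.*

*Proof.* See Appendix D. ∎

## 7 Discussion

The consistency question for parsimony with equal short edges is answered in full. For likelihood methods we remove the grid and all restrictions on the fitted lengths, but we do not reach the Kesten–Stigum threshold. Our constant $f_0$ is very small and decreases with $\Gamma$. Thus Theorem 5.1 does not contain the theorem of Roch and Sly (2017), which allows longer edges on a grid. The obstacle is the third step in Section 4, since hidden states are cheap to reveal only when mutations are rare.

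We also do not settle whether Theorem 5.3 extends to every fixed $\Gamma$. Finally, the results concern global optimizers and the exact posterior. They make no claim about the running time of tree search or Markov chain Monte Carlo.

## Appendix A. Tests based on pairs of vertices

From now on, lengths are measured in units of $f$. Thus $t=fw$ and $w^0_e\in[1,\Gamma]$, and we write $P_{T,w}$ and $L(T,w)$. Let $d$ and $d_0$ be the path lengths in $(T,w)$ and $(T_0,w^0)$. A *step* is one edge, whatever its length. Put

$$
\delta=1/10,\qquad \Lambda=30\Gamma,\qquad \pi(x)=(1-1/q)(1-e^{-fx}).
$$

We take $f_0$ so small that $(6\Lambda+1)f\le1$.

Orient the edges arbitrarily. Under (1.1), the increments $\xi_e=\sigma_u-\sigma_v$ are independent with laws $\mu_{fw_e}$. If $\omega$ is a primitive $q$th root of unity and $j\ne0$ in $\mathbb Z_q$, then $\mathbb E\,\omega^{j\xi_e}=e^{-fw_e}$. Two vertices at distance $x$ have different states with probability $\pi(x)$. The Fourier calculation below is in the manner of Evans and Speed (1993).

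**Lemma A.1.** *Let two trees with edge lengths contain the same $2N$ distinct vertices $a_1,b_1,\dots,a_N,b_N$, and let $y\le6\Lambda$. Suppose that:*

1. *in the first tree, the paths from $a_i$ to $b_i$ are edge-disjoint and have lengths $y_i\le y$;*
2. *in the second tree, $a_i$ and $b_i$ are at distance at least $x_i=y_i+\delta$, and vertices of different pairs are at distance at least $2y+1$.*

*Then the two laws of the states at these vertices have affinity at most $e^{-cfN}$.*

*Proof.* Let $W$ count the pairs with different states. Put $m=\sum_i\pi(y_i)$ and $m'=\sum_i\pi(x_i)$, and fix $z\in(0,1)$. In the first tree, independence gives

$$
\mathbb E_1z^{-W}\le\exp\{m(z^{-1}-1)\}.
$$

For the second tree, write $z^{1\{u\ne0\}}=\sum_{j\in\mathbb Z_q}\gamma_j\omega^{ju}$, where $\gamma_0=z+(1-z)/q$ and $\gamma_j=(1-z)/q$ for $j\ne0$. Given $j_1,\dots,j_N$, send $j_i$ units of flow from $a_i$ to $b_i$. Let $J$ be the set of edges whose net flow is nonzero modulo $q$. Then

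$$
\mathbb E_2\,\omega^{\sum_ij_i(\sigma_{a_i}-\sigma_{b_i})}=\exp\Bigl(-f\sum_{e\in J}w_e\Bigr).
$$

If $j_i\ne0$, conservation of flow shows that $J$ contains a path from $a_i$ to another of the $2N$ vertices. This path has length at least $x_i$. Regard the edges as intervals. The open balls of radius $x_i$ about the $a_i$ are disjoint, so $\sum_{e\in J}w_e\ge\sum_{i:j_i\ne0}x_i$. All $\gamma_j$ are positive, and therefore

$$
\mathbb E_2z^W\le\prod_i\{\gamma_0+(q-1)\gamma_1e^{-fx_i}\}=\prod_i\{1-(1-z)\pi(x_i)\}\le e^{-m'(1-z)}.
$$

By Cauchy–Schwarz, the squared affinity is at most $\mathbb E_1z^{-W}\,\mathbb E_2z^W$. Letting $z\to\sqrt{m/m'}$ bounds this by $\exp\{-(\sqrt{m'}-\sqrt m)^2\}$. The lemma follows because $m'-m\ge\delta fN/(2e)$ and $m'\le(6\Lambda+1)fN$. ∎

**Lemma A.2.** *Let $X$ be a set of vertices common to $T$ and $T_0$, and let $w$ be arbitrary. There is $Z\subseteq X$ with the following properties.*

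1. *If $a,b\in X\setminus Z$ and $\min\{d(a,b),d_0(a,b)\}\le\Lambda$, then $|d(a,b)-d_0(a,b)|\le\delta$.*
2. *Let $\tilde w$ be any lengths on $T$ whose distances satisfy $\min(\tilde d,7\Lambda)=\min(d,7\Lambda)$ on $Z\times Z$. The laws of $\sigma_Z$ under $(T,\tilde w)$ and $(T_0,w^0)$ have affinity at most $e^{-cf|Z|}$.*

*Proof.* A $d_0$-ball of bounded radius has boundedly many vertices, since true edges have length at least one. We use this twice.

Call a pair in $X$ *contracted* if $d\le6\Lambda$ and $d_0>d+\delta$. Root $T$, and repeat the following while possible. Among the contracted pairs whose $T$-paths contain no marked vertex, choose one whose path has the deepest top vertex, and mark that vertex. A later path that met this one would contain its top. So we obtain $N_1$ contracted pairs with vertex-disjoint $T$-paths, and $N_1$ marked vertices that meet the path of every contracted pair.

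Let $Z_1$ consist of the chosen pairs and all $a\in X$ within $d$-distance $3\Lambda$ of a marked vertex. Classify each such unmarked $a$ by the first marked vertex on the corresponding path, and by the edge through which the path enters it. There are at most $3N_1$ classes. Two members of a class are within $d$-distance $6\Lambda$, and their path has no marked vertex. They are not contracted, so their $d_0$-distance is at most $6\Lambda+\delta$. Hence $|Z_1|\le CN_1$. Moreover,

$$
a\in X\setminus Z_1,\quad b\in X,\quad d(a,b)\le3\Lambda\quad\Longrightarrow\quad d_0(a,b)\le d(a,b)+\delta. \tag{A.1}
$$

Call a pair in $X\setminus Z_1$ *stretched* if $d_0\le\Lambda$ and $d>d_0+\delta$. Take a maximal family of disjoint stretched pairs, say $N_2$ of them, and add their vertices to $Z_1$ to form $Z$. Maximality and (A.1) give the first assertion.

The larger of the two families has at least $c|Z|$ pairs. Greedily retain a constant fraction of it, so that vertices of different pairs have $d_0$-distance greater than $13\Lambda$.

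If this is the contracted family, apply Lemma A.1 with $(T,\tilde w)$ as the first tree and $y=6\Lambda$. If it is the stretched family, its $T_0$-paths are disjoint. By (A.1), vertices of different pairs have $d$-distance greater than $3\Lambda$. Apply Lemma A.1 with $(T_0,w^0)$ as the first tree and $y=\Lambda$. ∎

## Appendix B. The common forest

A *scheme of size $D$* consists of the following objects:

- a binary tree $T$ on the vertex set of $T_0$, with the same leaves;
- a set $H$ of edges common to $T$ and $T_0$, whose complements $E$ in $T$ and $E_0$ in $T_0$ each have $D\ge1$ edges;
- lengths $(w_e)_{e\in E}$;
- two sets $U,V$ of endpoints of edges of $E_0$.

They must satisfy three conditions, in which $c_1$ is the constant provided by Proposition B.1.

**(S1)** Every vertex outside $U$ has the same neighbours in both trees. Each component of $T_0-U$ is joined to $U$ by at most two edges.

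**(S2)** $V$ contains every vertex incident to both $H$ and $E_0$. Each non-leaf vertex of $V$ is at least five steps from $U$ in $T_0$.

**(S3)** Let $\tilde P$ be the model on $T$ with lengths $w$ on $E$ and $w^0$ on $H$. The laws of $(\chi,\sigma_V)$ under $\tilde P$ and under the truth have affinity at most $e^{-c_1fD}$.

An edge common to both trees is *accurate* if $|w_e-w_e^0|\le1/4$. A candidate $(T,w)$ is *correct* if $T=T_0$ and all edges are accurate.

**Proposition B.1.** *There is $c_1=c_1(\Gamma,q)>0$ with the following property. If $(T,w)$ is not correct, then the internal vertices of $T$ can be identified with those of $T_0$ so that $T$, with the restriction of $w$ to a suitable set $E$, forms part of a scheme. Every edge with an endpoint outside $U$ is accurate.*

*Proof.* **Step 1: shared clades.** A *clade* is a component left by deleting one edge, rooted at the end of that edge. It is *shared* if it occurs in both trees as the same rooted leaf-labelled tree, and all edges inside it are accurate. Single leaves are shared clades.

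Suppose that two shared clades overlap and neither contains the other. Then they cover all leaves, and the complement of each is a proper subclade of the other. This would make $(T,w)$ correct. Hence the maximal shared clades are disjoint and cover the leaves. Identify their vertices in the two trees.

The *terminals* of a maximal shared clade are its vertices at depth five and its leaves at smaller depth. Let $X$ be the set of all terminals. The subtrees $S\subseteq T$ and $S_0\subseteq T_0$ spanned by $X$ are binary with leaf set $X$, so they have equally many vertices. Let $Z\subseteq X$ be given by Lemma A.2.

The *skeleton* is the subtree of $T_0$ spanned by the roots of the maximal shared clades. Root it at one of its leaves. Let $B$ be the number of its vertices that have two children, both of them skeleton leaves.

**Step 2: regular vertices.** An internal vertex $v$ of $S_0$ is *regular* if each of its three branches contains a terminal outside $Z$ within 13 steps. Choose three such terminals and call this set $W_v$. A terminal $v$ is regular if $v\notin Z$, and then $W_v=\{v\}$. Let $M$ be the number of irregular vertices of $S_0$. We claim that

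$$
M\le B/16+C|Z|. \tag{B.1}
$$

At most $C|Z|$ vertices are within 13 steps of $Z$. Every other irregular vertex $v$ has a branch with no terminal within 13 steps. Then $v$ lies in the skeleton, and that branch contains no skeleton leaf within eight steps.

Define the height of a non-root skeleton vertex as the number of steps to its nearest descendant leaf, and let $n_j$ count the vertices of height at least $j$. In a binary tree, the vertices with two internal children are no more numerous than those with two leaf children. So $n_2\le B$. Both children of a vertex of height at least $j+1$ have height at least $j$, so $n_{j+1}\le n_j/2$.

The vertex $v$ has a child or a sibling of height at least seven. There are at most $2n_7\le B/16$ such vertices, which proves (B.1).

**Step 3: matching the trees.** We first record a consequence of the four-point condition. Suppose that $|d-d_0|\le\delta$ on a set $W$ of terminals. If $S_0$ displays the quartet $ab|a'b'$ in $W$, then $d_0(a,b)+d_0(a',b')$ is smaller than the other two such sums by at least 2. As $4\delta<2$, the tree $S$ displays the same quartet. So the restrictions of $S_0$ and $S$ to $W$, with degree-two vertices suppressed, are isomorphic.

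This isomorphism preserves medians and betweenness. It changes distances by at most $2\delta=1/5$, because each distance has the form

$$
\tfrac12\{d(a,a')+d(b,b')-d(a,b)-d(a',b')\},
$$

with repeated terminals allowed.

For regular $v$, let $\phi(v)$ be the median of $W_v$ in $S$, with $\phi(v)=v$ for a terminal. Lemma A.2 applies to the pairs in $W_v$. Thus $d(\phi(v),a)\le13\Gamma+1/5$ for $a\in W_v$.

Now let $Y$ be a set of regular vertices such that

$$
\min\{d_0(u,v),\,d(\phi(u),\phi(v))\}\le2\Gamma\qquad\text{for all }u,v\in Y.
$$

Every pair in $W=\bigcup_{v\in Y}W_v$ is within distance $28\Gamma+2/5\le\Lambda$ in one of the trees. So $|d-d_0|\le\delta$ on $W$, and $\phi$ agrees on $Y$ with the isomorphism above. Using sets $Y$ of two or three vertices, we obtain the following.

- (a) The map $\phi$ is injective. Hence exactly $M$ vertices of $S$ lie outside its image.
- (b) If $uv$ is an edge of $S_0$ with regular ends, then $|d(\phi(u),\phi(v))-w^0_{uv}|\le1/5$.
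- (c) For such an edge, no interior vertex of the path from $\phi(u)$ to $\phi(v)$ is in the image. Indeed, if $\phi(x)$ were one, then $x$ would lie strictly between $u$ and $v$.
- (d) For two such edges $uv$ and $uv'$, the corresponding paths leave $\phi(u)$ by different edges.

Consider an edge with regular ends whose images are not adjacent. By (c), its path starts with an edge leading to a vertex outside the image. By (a) and (d), different paths give different such edges, so there are at most $3M$ of them. At most $3M$ further edges have an irregular end. By (b), all remaining edges of $S_0$ map to edges of $S$ with length error at most $1/5$.

On a maximal shared clade, $\phi$ agrees with the identification in Step 1. If $v$ is outside these clades, then $W_v$ meets three different clades, so $\phi(v)$ is outside them too. We may therefore extend $\phi$ and that identification to a bijection between the vertex sets of $T_0$ and $T$. Identify the two vertex sets in this way.

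Call an edge of $T_0$ *faulty* if it is not an accurate edge of $T$. There are at most $6M$ faulty edges, all in the skeleton. There is at least one, since $(T,w)$ is not correct.

Each vertex counted by $B$ has a faulty edge to a child. Otherwise its two maximal clades would merge into a larger shared clade. So $B\le6M$, and (B.1) gives

$$
1\le M\le C|Z|. \tag{B.2}
$$

**Step 4: the scheme.** Let $U$ consist of the ends of the faulty edges and the branch points of the subtree of $T_0$ that they span. Then $|U|\le CM$, and $U$ lies in the skeleton.

A vertex outside $U$ has only accurate edges in $T_0$. Its degree is the same in both trees, so these are all its edges in $T$. A component of $T_0-U$ with three edges to $U$ would contain one of the branch points. This proves (S1).

Put $r=\lceil10\Lambda\rceil$. Let $E_0$ consist of the edges of $T_0$ with an endpoint within $r$ steps of $U\cup Z$. Let $H$ consist of the other edges of $T_0$, all of which are also edges of $T$. By (B.2),

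$$
1\le D=|E_0|\le C|Z|.
$$

Let $V$ consist of $Z$ and the vertices incident to both $H$ and $E_0$. A non-leaf terminal is five steps from the skeleton, so (S2) holds.

Finally, let $\tilde w$ be the lengths in (S3), and consider a $T$-path between two vertices of $Z$. If it avoids $H$, its length is the same under $w$ and $\tilde w$. Otherwise, walk backwards from its first edge in $H$. The walk starts more than $r$ steps from $U\cup Z$ in $T_0$. So its first $r$ edges are common to both trees and accurate, and each has length at least $3/4$. These edges lie in $E$, so the path has length at least $7\Lambda$ under both $w$ and $\tilde w$.

Lemma A.2 now bounds the affinity in (S3) by $e^{-cf|Z|}\le e^{-c_1fD}$. ∎

## Appendix C. Revealing hidden states

Fix a scheme and one true site $\sigma$. For $A\in\{E,E_0,H\}$, define

$$
\Phi_A(w)=\sum_s\prod_{e=uv\in A}\mu_{fw_e}(s_u-s_v).
$$

The sum is over states at the vertices incident to $A$, subject to $s=\sigma$ on the leaves and on $V$. The sets $E$ and $E_0$ have the same endpoints, because degrees agree in the two trees. By (S2), no summed vertex is incident both to $H$ and to its complement. Hence

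$$
P_{T,w}(\chi,\sigma_V)=q^{-1}\Phi_E(w)\Phi_H(w),\qquad
P_{T_0,w'}(\chi,\sigma_V)=q^{-1}\Phi_{E_0}(w')\Phi_H(w'). \tag{C.1}
$$

A star on $P$ or $\Phi$ means that the sum over hidden states is replaced by a maximum. The same factorizations hold with stars.

**Lemma C.1.** *For each scheme there are functions $\Xi,\Xi_0\ge1$ of $\sigma$ such that*

$$
\max\{\mathbb E\,\Xi^{1/2},\ \mathbb E\,\Xi_0^{1/2}\}\le e^{Cf^{3/2}D},\qquad
\Phi_{E_0}(w^0)\le\Xi_0\,\Phi^*_{E_0}(w^0).
$$

*Moreover, for all $w$ with $1/2\le w_e\le\Gamma+1$ on the edges having an endpoint outside $U$,*

$$
P_{T,w}(\chi)\le\Xi\,P_{T,w}(\chi,\sigma_V),\qquad P^*_{T,w}(\chi)\le\Xi\,P^*_{T,w}(\chi,\sigma_V).
$$

*Proof.* Let $F$ be the set of non-leaf vertices outside $U$. By (S1), the edges incident to $F$ are the same in both trees. A *contour* is a connected subset of $F$ that meets $V$, together with a nonzero label in $\mathbb Z_q$ at each of its vertices. A family of contours is *compatible* if no edge is incident to two of them.

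Let $s$ extend $\chi$. Take the components of $\{v\in F:s_v\ne\sigma_v\}$ that meet $V$, with labels $s_v-\sigma_v$. They form a compatible family. Resetting them to $\sigma$ gives an extension $s'$ with $s'_V=\sigma_V$. The family and $s'$ together determine $s$.

The ratio of the weights of $s$ and $s'$ is a product over the edges incident to the contours. An edge to $U$ contributes at most $R_e=C/f$. Any other such edge has increment $\xi_e$ in $s'$ and $\xi_e+j_e$ in $s$, where $j_e$ is determined by the labels. Its contribution is at most

$$
R_e=\begin{cases}1,&j_e=0,\\ Cf,&j_e\ne0,\ \xi_e=0,\\ C/f,&j_e\ne0,\ \xi_e\ne0.\end{cases}
$$

These bounds do not depend on $w$. Let $\Xi$ be the sum of $\prod_eR_e$ over all compatible families, including the empty one. Summing or maximizing over $s$ gives the two inequalities involving $\Xi$.

Since $\mathbb P(\xi_e\ne0)\le\Gamma f$, we have $\mathbb E R_e^{1/2}\le C\sqrt f\le1$ whenever $j_e\ne0$. A contour with $m$ vertices has $m+2$ boundary edges, and $j_e\ne0$ on those that do not lead to $U$. If none leads to $U$, independence gives

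$$
\mathbb E\prod_eR_e^{1/2}\le(C\sqrt f)^{m+2}.
$$

Otherwise, at most two lead to $U$ by (S1), and $m\ge5$ by (S2). The expectation is then at most $C^{m+2}f^{m/2-1}$.

At most $(9q)^m$ contours of size $m$ contain a given vertex. The square root is subadditive, and compatible contours involve independent increments. Therefore, for small $f_0$,

$$
\log\mathbb E\,\Xi^{1/2}\le|V|\Bigl\{\sum_{m\ge1}C^mf^{(m+2)/2}+\sum_{m\ge5}C^mf^{m/2-1}\Bigr\}\le Cf^{3/2}D.
$$

For $\Xi_0$, work in $T_0$ with the true lengths. Take as contours all labelled connected subsets of the at most $2D$ vertices summed over in $\Phi_{E_0}$. Resetting them turns every term of $\Phi_{E_0}(w^0)$ into the term $s=\sigma$, which is at most $\Phi^*_{E_0}(w^0)$. Every boundary edge now has $j_e\ne0$, so the first of the two series bounds the moment. ∎

## Appendix D. Proofs of the main results

Fix a constant $\varepsilon\le\min(c_1/8,1/4)$ with $1/\varepsilon$ an integer. Consider the grid consisting of $\infty$ and the multiples of $\varepsilon$ in $[0,f^{-2}+1]$. Let $w^+$ denote $w$ rounded up to this grid.

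Pointwise, $\mu_t\le e^u\mu_{t+u}$ for $u\ge0$, and $\mu_t\le(1+qe^{-t})\mu_\infty$. For small $f_0$, it follows that

$$
\mu_{fw_e}\le e^{\varepsilon f}\mu_{fw_e^+}. \tag{D.1}
$$

There are at most $(n/f)^{CD}$ schemes of size $D$ with lengths on the grid. Indeed, such a scheme is specified by $D$ deleted edges, $D$ inserted edges, $D$ grid values, and two subsets of at most $2D$ vertices.

For such a scheme, with lengths $w^+$ on $E$, put

$$
\rho=\frac{\Phi_E(w^+)}{\Phi_{E_0}(w^0)}=\frac{\tilde P(\chi,\sigma_V)}{P_{T_0,w^0}(\chi,\sigma_V)}.
$$

The equality follows from (C.1), and (S3) says that $\mathbb E\rho^{1/2}\le e^{-c_1fD}$. Hölder's inequality and Lemma C.1 give

$$
\mathbb E(\Xi\,\Xi_0\,\rho)^{1/6}\le\exp\{(2Cf^{3/2}-c_1f)D/3\}\le e^{-c_1fD/4},
$$

provided that $f_0$ is small enough. Let $\Omega$ be the event that, for every grid scheme,

$$
\prod_{i=1}^k(\Xi\,\Xi_0\,\rho)(\sigma^{(i)})\le e^{-c_1fkD/2}, \tag{D.2}
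$$

where $\sigma^{(i)}$ denotes the true states at site $i$. By independence of the sites, Markov's inequality and (A2),

$$
\mathbb P(\Omega^{\rm c})\le\sum_{D\ge1}(n/f)^{CD}e^{-c_1fkD/6}\le e^{-cfk}.
$$

All remaining arguments take place on $\Omega$.

**Proof of Theorem 4.1.** Suppose that $(T,fw)\notin\Theta_0$. Since $\varepsilon\le1/4$, the candidate $(T,w^+)$ is not correct. Assign to $(T,w)$ a scheme given by Proposition B.1 for $(T,w^+)$. Edges that are accurate for $w^+$ have $1/2\le w_e\le\Gamma+1$, so Lemma C.1 applies to $w$.

Let $w'$ equal $w$ on $H$, and let $w'_e\in[w^0_e,w^0_e+\varepsilon]$ be arbitrary on $E_0$. At each site, Lemma C.1, (C.1) and (D.1) give

$$
\begin{aligned}
P_{T,w}(\chi)&\le\Xi\,q^{-1}\Phi_E(w)\Phi_H(w)\\
&\le e^{\varepsilon fD}\,\Xi\,\rho\;q^{-1}\Phi_{E_0}(w^0)\Phi_H(w)\\
&\le e^{2\varepsilon fD}\,\Xi\,\rho\;P_{T_0,w'}(\chi,\sigma_V)\\
&\le e^{2\varepsilon fD}\,\Xi\,\rho\;P_{T_0,w'}(\chi).
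\end{aligned}
$$

Multiply over the sites and use (D.2), $\Xi_0\ge1$ and $\varepsilon\le c_1/8$. This yields

$$
L(T,w)\le L(T_0,w')-c_1fkD/4. \tag{D.3}
$$

Taking $w'=w^0$ on $E_0$ proves the theorem. ∎

**Proof of Theorem 5.2.** The scheme assigned above depends only on $(T,w^+)$. So the assignment divides the complement of $\Theta_0$ into finitely many measurable sets.

Fix one of them. Multiply (D.3) by $\alpha$ and exponentiate. Average the coordinates of $w'$ on $E_0$ with respect to the prior conditioned on their box, whose prior mass is at least $(a\varepsilon f)^D$. Then integrate over $w$. The lengths on $H$ have the same prior under both topologies, and the two topologies have equal prior mass. Hence the posterior mass of the set is at most

$$
(a\varepsilon f)^{-D}e^{-\alpha c_1fkD/4}\,\Pi_\alpha^k(T=T_0).
$$

Summing over schemes and using (A2), we obtain

$$
\Pi_\alpha^k(\Theta_0^{\rm c})\le\sum_{D\ge1}(n/f)^{CD}(a\varepsilon f)^{-D}e^{-\alpha c_1fkD/4}\le e^{-cfk}.\qquad∎
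$$

**Proof of Theorem 5.3.** Here $\Gamma=1$ and $w^0\equiv1$. Given $T\ne T_0$, take the scheme for $(T,w)$ with $w\equiv1$, which lies on the grid. Put $\lambda=\mu_f(1)/\mu_f(0)<1$. For every binary tree,

$$
P^*_{T,1}(\chi)=q^{-1}\mu_f(0)^{2n-3}\lambda^{\ell_T(\chi)}.
$$

With all lengths equal to one, Lemma C.1 gives $\Phi_E^*\le\Phi_E=\rho\,\Phi_{E_0}\le\rho\,\Xi_0\Phi^*_{E_0}$. Using that lemma again, together with the starred form of (C.1),

$$
P^*_{T,1}(\chi)\le\Xi\,q^{-1}\Phi^*_E\Phi^*_H\le\Xi\,\Xi_0\,\rho\;q^{-1}\Phi^*_{E_0}\Phi^*_H\le\Xi\,\Xi_0\,\rho\;P^*_{T_0,1}(\chi).
$$

By (D.2), it follows that

$$
\sum_{i=1}^k\{\ell_T(\chi_i)-\ell_{T_0}(\chi_i)\}\ge\frac{c_1fkD}{2\log(1/\lambda)}>0. \tag{D.4}
$$

This holds for all $T\ne T_0$ simultaneously. ∎

**Proof of Corollary 6.1.** We may assume that $T\ne T'$. Take $q=2$, $T_0=T'$ and $f=f_0$, and let $k$ satisfy (A2). The event $\Omega$ has positive probability. By (D.4), some binary character $\chi$ therefore satisfies $\ell_T(\chi)-\ell_{T'}(\chi)\ge cD$, where $c$ is absolute.

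An agreement forest is a partition of the leaves whose blocks span vertex-disjoint subtrees in each tree and induce the same topology in both. Allen and Steel (2001) show that $d_{\rm TBR}$ is the least number of blocks in an agreement forest, minus one. The nonempty leaf sets of the components of the spanning forest $H$ form an agreement forest with at most $D+1$ blocks. Thus $d_{\rm TBR}(T,T')\le D$. ∎
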